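# A level-set proof of the volume growth criterion for stochastic completeness of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Folz proved that a weighted graph is stochastically complete if its balls in an adapted metric satisfy Grigor'yan's volume condition. We give a self-contained one-page proof. If the walk explodes, there is a bounded nonzero solution of $\mathcal Lu=u$. One summation by parts shows that the superlevel sets of $u-\varepsilon\rho(x_0,\cdot)$ at least quadruple in size when the level drops by $\varepsilon^2$. A suitable choice of $\varepsilon$ at each radius finishes the proof. With small changes, the argument also gives the known extensions to general vertex measures and to capacities, as well as Grigor'yan's theorem on manifolds.

## 1. Introduction

Let $G$ be the vertex set of a connected, locally finite graph with symmetric edge weights $\pi_{xy}$. Put $\pi_{xy}=0$ for non-adjacent vertices, and $\pi_x=\sum_y\pi_{xy}$. The variable-speed random walk waits at $x$ for an exponential time of rate $\pi_x$ and then jumps to $y$ with probability $\pi_{xy}/\pi_x$. Its generator is
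$$
\mathcal Lf(x)=\sum_y\pi_{xy}\big(f(y)-f(x)\big).
$$
Its lifetime $\zeta$ is the sum of all its holding times. The graph is *stochastically complete* if $\mathbb P^x(\zeta=\infty)=1$ for all $x$. Equivalently, the heat kernel satisfies $\sum_yp_t(x,y)=1$ for all $x$ and $t$.

**Theorem 1** (Folz [2]). *Let $\rho$ be a metric on $G$ such that, for some $C>0$,*
$$
\sum_y\pi_{xy}\,\rho(x,y)^2\le C\qquad\text{for all }x\in G. \tag{1}
$$
*Fix $x_0\in G$ and let $B_r=\{x:\rho(x_0,x)\le r\}$. If*
$$
\int^\infty\frac{r\,dr}{\log \#B_r}=\infty, \tag{2}
$$
*then the graph is stochastically complete.*

As usual, (2) means divergence at infinity, with $r/\log\infty=0$. In particular, it forces all balls to be finite. Folz also assumes that $\rho$ is bounded on edges. That assumption is known to be unnecessary [8], and we do not use it.

### Known proofs

The criterion originates with Grigor'yan [3], who proved it for complete Riemannian manifolds. Sturm [14] extended it to strongly local Dirichlet forms. For graphs, the following proofs are known.

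* Folz [2] couples the walk with Brownian motion on a metric graph, compares moments of hitting times, and applies Sturm's theorem.
* Huang [7] makes the comparison analytically, and again applies Sturm's theorem.
* Huang, Keller and Schmidt [8] subdivide the edges, following an idea of Huang and Shiozawa, and prove a uniqueness theorem for the heat equation on the refined graph. They allow general vertex measures and locally infinite graphs.
* Gu, Hao, Huang and Sun [6] stay on the original graph and decompose the current of a killed resolvent into paths. They show that volume can be replaced by capacity.
* Ding, Huang, Liu and Zhou [1] prove the capacity criterion for regular Dirichlet forms without killing, by estimating a truncated resolvent.

The last of these is the simplest previous proof that we know. Leaving aside the technicalities due to its generality, it has three parts:

1. a lower bound for the flux of the truncated resolvent, obtained from equilibrium potentials [1, Lemmas 3.1 and 3.2];
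2. an upper bound for that flux, obtained from a logarithmic test function and a weighted Cauchy–Schwarz inequality that substitutes for the chain rule [1, Lemma 3.3];
3. an averaging of cutoff functions over the radius [1, Lemma 3.5].

### What is new

The contribution of this paper is the proof; the theorems themselves are known. The proof rests on a single estimate, the quadrupling inequality (3) below, which to our knowledge is new. It follows from rearranging one finite sum and applying $a(c-a)\le c^2/4$. The rest is a calculation with a bounded increasing sequence.

No metric graph, subdivision, heat equation, flow, Dirichlet space, capacity or substitute for the chain rule is needed. The only fact used about the walk is the Markov property at its first jump.

The general devices are classical. The link between explosion and bounded solutions of $\mathcal Lu=u$ goes back to Feller and Reuter [12]. Testing with a truncation and iterating over levels is the method of De Giorgi and Stampacchia [13]. Perturbing $u$ by a small function of the distance is familiar from the Omori–Yau maximum principle [10]. On manifolds, Pigola, Rigoli and Setti [11] gave an elliptic proof of stochastic completeness for volume growth $e^{Cr^2}$.

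Section 2 is the entire proof of Theorem 1. Section 3 shows that the method does not depend on the special features of Folz's setting.

## 2. Proof of Theorem 1

After dividing $\rho$ by $\sqrt C$, we may assume that $C=1$. Write $|x|=\rho(x_0,x)$. Suppose that (2) holds, so that balls are finite, but that the graph is stochastically incomplete.

**Step 1. A bounded solution.** The function $x\mapsto\mathbb E^xe^{-\zeta}$ is nonnegative, bounded and not identically zero. Let $u$ be the multiple of it with $\sup u=2$. Conditioning on the first jump gives
$$
u(x)=\frac1{1+\pi_x}\sum_y\pi_{xy}u(y),\qquad\text{that is,}\qquad \mathcal Lu=u .
$$
The supremum of $u$ is not attained, since $\mathcal Lu\le0$ at a maximum point.

**Step 2. Tilted level sets quadruple.** Fix $\varepsilon>0$ and put
$$
A_t=\{x\in G:\ u(x)-\varepsilon|x|\ge t\}.
$$
These sets are finite, because $u$ is bounded and balls are finite. We claim that
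$$
\#A_t\ \ge\ 4\,\#A_{t+\varepsilon^2}\qquad\text{for all }t\ge1. \tag{3}
$$

Let $h(x)=t+\varepsilon|x|$ and $f=(u-h)_+$. Then $f\ge\varepsilon^2$ on $A_{t+\varepsilon^2}$. Also, $f$ is supported in $A_t$, where $\mathcal Lu=u\ge1$. Grouping the two orientations of each edge, we get
$$
\varepsilon^2\,\#A_{t+\varepsilon^2}\le\sum_xf(x)\,\mathcal Lu(x)
=\sum_{(x,y):\,f(x)>f(y)}\pi_{xy}\big(f(x)-f(y)\big)\big(u(y)-u(x)\big). \tag{4}
$$

Consider a pair with $a:=f(x)-f(y)>0$. Then $f(x)>0$, so $x\in A_t$ and $u(x)=h(x)+f(x)$. Since $u(y)\le h(y)+f(y)$, we have
$$
a\big(u(y)-u(x)\big)\le a\big(h(y)-h(x)-a\big)\le\tfrac14\big(h(y)-h(x)\big)^2. \tag{5}
$$
Now $|h(y)-h(x)|\le\varepsilon\rho(x,y)$. By (1), the right side of (4) is therefore at most
$$
\frac{\varepsilon^2}4\sum_{x\in A_t}\sum_y\pi_{xy}\,\rho(x,y)^2\le\frac{\varepsilon^2}4\,\#A_t .
$$
This proves (3).

**Step 3. A summable sequence of slopes.** For integers $n\ge1$, let $M_n=\max_{B_n}u$. Then $M_n<2$ and $M_n\uparrow2$. Define
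$$
\varepsilon_n=2\sum_{k\ge n}\frac{M_{k+1}-M_k}{k}>0 .
$$
The $k$-th summand occurs in exactly $k$ of the numbers $\varepsilon_n$. Hence
$$
\sum_{n\ge1}\varepsilon_n=2(2-M_1)<\infty,\qquad\text{and also}\qquad n\varepsilon_n\le2(2-M_n)\to0. \tag{6}
$$
Moreover, for every $x\in G$,
$$
u(x)\le M_n+\sum_{n\le k<|x|}(M_{k+1}-M_k)\le M_n+\tfrac12\varepsilon_n|x| . \tag{7}
$$

**Step 4. Counting.** Take $\varepsilon=\varepsilon_n$ and $t=M_n-2n\varepsilon$. By (6), for all large $n$ we have $t\ge1$ and $n/\varepsilon\ge1$. Observe two things.

* $A_t\subset B_{4n}$, because (7) gives $u(x)-\varepsilon|x|\le M_n-\frac12\varepsilon|x|$.
* $A_{t+n\varepsilon}\ne\varnothing$, because it contains a point of $B_n$ where $u=M_n$.

Between the levels $t$ and $t+n\varepsilon$, we can apply (3) $\lfloor n/\varepsilon\rfloor$ times. This gives
$$
\#B_{4n}\ \ge\ 4^{\lfloor n/\varepsilon_n\rfloor}\ \ge\ 2^{\,n/\varepsilon_n}.
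$$
Consequently, for all large $n$,
$$
\int_{4n}^{4n+4}\frac{r\,dr}{\log_2\#B_r}\le\frac{32\,n}{\log_2\#B_{4n}}\le32\,\varepsilon_n .
$$
The right side is summable by (6). This contradicts (2). $\qquad\blacksquare$

The lack of a chain rule on graphs causes no difficulty here, because the test function is piecewise linear in $u$ and $|x|$. The exponential growth comes only from repeating (3).

## 3. The same argument in greater generality

Step 4 used the fact that a nonempty set has counting measure at least one. For a general measure, we replace the maximum $M_n$ by a quantile. Steps 3 and 4 then become the following lemma.

**Lemma 2.** *Let $(X,m)$ be a measure space. Let $|\cdot|:X\to[0,\infty)$ be a measurable function whose sublevel sets $B_r=\{x:|x|\le r\}$ have finite measure. Let $u:X\to\mathbb R$ be measurable with essential supremum $2$. Suppose that, for every $\varepsilon>0$, the sets $A_t=\{x:u(x)-\varepsilon|x|\ge t\}$ satisfy*
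$$
m(A_t)\ge4\,m(A_{t+\varepsilon^2})\qquad\text{for all }t\ge1. \tag{8}
$$
*Then $W(r)=m\big(B_r\cap\{u\ge\frac32\}\big)$ satisfies*
$$
\int_1^\infty\frac{r\,dr}{\log(e+W(r))}<\infty .
$$

*Proof.* For $n\ge1$, let $M_n$ be the least $s\ge0$ with $m(B_n\cap\{u>s\})\le2^{-n}$. The sequence $M_n$ is nondecreasing and at most $2$. It tends to $2$, since for each $s<2$ we have $m(B_n\cap\{u>s\})\uparrow m(\{u>s\})>0$. Once $M_n>0$, letting $s\uparrow M_n$ gives
$$
m\big(B_n\cap\{u\ge M_n\}\big)\ge2^{-n}.
$$
The exceptional set $Z=\bigcup_{n\ge1}\big(B_n\cap\{u>M_n\}\big)$ has measure at most $1$.

Put
$$
\varepsilon_n=2^{-n}+2\sum_{k\ge n}\frac{M_{k+1}-M_k}{k}>0.
$$
As in Step 3, we have $\sum\varepsilon_n<\infty$ and $n\varepsilon_n\to0$, and (7) holds for every $x\notin Z$.

Take $\varepsilon=\varepsilon_n$ and $t=M_n-2n\varepsilon$, with $n$ so large that $t\ge\frac32$ and $\varepsilon\le\frac12$. As in Step 4,
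$$
A_t\subset Z\cup\big(B_{4n}\cap\{u\ge\tfrac32\}\big),\qquad A_{t+n\varepsilon}\supset B_n\cap\{u\ge M_n\}.
$$
Iterating (8) gives
$$
1+W(4n)\ge2^{\,n/\varepsilon_n}\,2^{-n}\ge2^{\,n/(2\varepsilon_n)}.
$$
So the integral of $r/\log_2(e+W(r))$ over $[4n,4n+4]$ is at most $64\varepsilon_n$, which is summable. $\qquad\blacksquare$

### General weighted graphs and capacity

Let $X$ be a countable set with a measure $m:X\to(0,\infty)$. Let $b:X\times X\to[0,\infty)$ be symmetric and zero on the diagonal, with $\sum_yb(x,y)<\infty$ for each $x$. Consider the minimal Markov chain with jump rates $b(x,y)/m(x)$.

Let $|\cdot|:X\to[0,\infty)$ have finite sublevel sets $B_r$, and assume that for some $K>0$,
$$
\sum_yb(x,y)\min\big\{1,(|x|-|y|)^2\big\}\le K\,m(x)\qquad\text{for all }x. \tag{9}
$$
Let $b'(x,y)=b(x,y)$ if $|x|$ and $|y|$ differ by at most $1$, and $b'(x,y)=0$ otherwise. Define
$$
\operatorname{Cap}(B_r)=\inf_\eta\ \frac12\sum_{x,y}b'(x,y)\big(\eta(x)-\eta(y)\big)^2,
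$$
where $\eta:X\to[0,1]$ ranges over finitely supported functions equal to $1$ on $B_r$. This is at most the usual capacity, which is defined with $b$ in place of $b'$.

The next theorem is the graph case of [1, Corollary 1.2 and Theorem 4.2]. It contains the stochastic completeness criteria of [6] and [8].

**Theorem 3.** *Assume (9), and let $V(r)$ be either $m(B_r)$ or $\operatorname{Cap}(B_r)$. If*
$$
\int_1^\infty \frac{r\,dr}{\log(e+V(r))}=\infty,
$$
*then the chain is stochastically complete.*

*Proof.* Replacing $m$ by $Km$ rescales time and does not affect divergence of the integral. So assume $K=1$.

Suppose the chain is incomplete, and let $u$ be the multiple of $\mathbb E^xe^{-2\zeta}$ with $\sup u=2$. As in Step 1,
$$
\sum_yb(x,y)\big(u(y)-u(x)\big)=2u(x)m(x).
$$
We discard the long edges, an idea taken from [5, 9]. By (9), $\sum_y(b-b')(x,y)\le m(x)$. If $u(x)\ge1$, then $u(y)-u(x)\le1$ for all $y$. Therefore
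$$
\sum_yb'(x,y)\big(u(y)-u(x)\big)\ge m(x)\qquad\text{whenever }u(x)\ge1 .
$$

Let $h\ge1$ be any function for which $f=(u-h)_+$ has finite support. Multiply the last inequality by $f(x)$ and sum over $x$. The double sum converges absolutely, so we can regroup it as in (4) and apply (5). We obtain
$$
\sum_xf(x)m(x)\le\frac14\sum_{(x,y):\,f(x)>f(y)}b'(x,y)\big(h(y)-h(x)\big)^2. \tag{10}
$$

First take $h(x)=t+\varepsilon|x|$ with $t\ge1$. Then (9) and (10) give $\varepsilon^2m(A_{t+\varepsilon^2})\le\frac14\varepsilon^2m(A_t)$. This is (8), so Lemma 2 applies.

Next take $h=2-\eta$, with $\eta$ as in the definition of capacity. Then $f\le\eta$, and $f\ge\frac12$ on $B_r\cap\{u\ge\frac32\}$. Each edge occurs at most once in (10), so taking the infimum over $\eta$ gives $\frac12W(r)\le\frac14\operatorname{Cap}(B_r)$.

Trivially $W(r)\le m(B_r)$ as well. Thus $W\le V$ in both cases, and Lemma 2 contradicts the hypothesis. $\qquad\blacksquare$

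### Manifolds

**Theorem 4** (Grigor'yan [3]). *Let $X$ be a complete connected Riemannian manifold with volume $m$, and let $B_r$ be the closed geodesic balls about a point $x_0$. If $\int_1^\infty r\,dr/\log(e+m(B_r))=\infty$, then $X$ is stochastically complete.*

*Proof.* We use the standard analogue of Step 1: a stochastically incomplete manifold carries a nonzero bounded smooth solution of $\Delta u=u$ [4, Theorem 6.2]. Multiply it by a constant so that $\sup u=2$, and let $|x|$ be the distance from $x_0$.

For $\varepsilon>0$ and $t\ge1$, the function $f=(u-t-\varepsilon|\cdot|)_+$ is Lipschitz with compact support. Almost everywhere on $\{f>0\}$ we have $\|\nabla u-\nabla f\|\le\varepsilon$. Almost everywhere else, $\nabla f=0$. Hence
$$
\begin{aligned}
\varepsilon^2m(A_{t+\varepsilon^2})&\le\int f\,\Delta u\,dm=-\int\langle\nabla f,\nabla u\rangle\,dm\\
&\le\int_{\{f>0\}}\|\nabla f\|\big(\varepsilon-\|\nabla f\|\big)\,dm\le\frac{\varepsilon^2}4\,m(A_t).
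\end{aligned}
$$
This is (8). Since $W(r)\le m(B_r)$, Lemma 2 contradicts the hypothesis. $\qquad\blacksquare$
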